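\documentclass[a4paper, 12pt]{article}
\usepackage{enumerate, theorem}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[height=22.5cm, width=15cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}_S}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}
\newcommand{\parag}[1]{\paragraph{\sc{#1.}}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Finiteness of $S$-relative formal Brieskorn modules\\ without equisingularity.}
\author{Claude}
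\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We prove Barlet's finiteness theorem for families of Brieskorn modules without simultaneous desingularisation and without relative Milnor fibration. The base is any complex space, and only the critical locus has to be proper. Over a smooth base, or for K\"ahler fibers, we bound the roots of the relative Bernstein polynomial. Examples show that local freeness and base change fail, and give a negative answer to a question of Barlet.

\parag{AMS Classification} 32 S 25, 32 S 30, 32 S 40.

\parag{Key words} Brieskorn module, (a,b)-module, twisted de Rham complex, Gauss-Manin connection, Bernstein polynomial.

\section*{Introduction}

Let $\pi : X \to S$ be a smooth morphism of relative dimension $n+1$ and let $f$ be a holomorphic function on $X$. Write $Y$ for the zero set of $f$ and $Z$ for its critical locus along the fibers of $\pi$. The case to keep in mind is a family, parametrized by $S$, of degenerations of compact complex manifolds over a disc.

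Barlet [B.12] attaches to these data a complex $\cK$ with two operators: $a$, which comes from multiplication by $f$, and $b$, which inverts the Gauss-Manin connection. His main theorem says that the sheaves $E^p = R^p\pi_*\cK$ are \emph{geometric} (definition \ref{geom}). He assumes that $S$ is reduced, that $Y$ is proper over $S$, and three further hypotheses:
\begin{itemize}
\item[$(H0)$] $Z \subset Y$, and in each fiber $Y$ has codimension $1$ and $Z$ has codimension $\geq 2$;
\item[$(H1)$] locally on $X$, the function $f$ has a simultaneous desingularisation over $S$;
\item[$(H2)$] locally on $Y$, the function $f$ has an $S$-relative Milnor fibration.
\end{itemize}
The last two are equisingularity conditions. For a given family they are only guaranteed at generic points of $S$.

Our main result, theorem \ref{main}, removes them.

\medskip

\noindent{\it Let $S$ be any complex space. Assume that $Z \subset Y$, that $Z$ is proper over $S$, and that the fibers of $\pi$ have no compact connected component. Then each $E^p$ is coherent over $\cO_S[[b]]$ and geometric, and the connection $E^p[b^{-1}]$ is locally constant on $S$.}

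\medskip

\noindent The theorem also gives, in each degree and modulo torsion, the necessary and sufficient condition which can replace $Z \subset Y$.

When $S$ is reduced, the quotient $F^p$ of $E^p$ by its torsion lies in a canonical module $\Xi^p$ of asymptotic expansions. Our second result, theorem \ref{bound}, is the estimate
$$ b^{m-1}\Xi^p \subset F^p \subset \Xi^p ,$$
which puts the roots of the relative Bernstein polynomial in $[-m,0[$. We prove it with $m = \min(p,n+1)$ when $S$ is smooth, and with the optimal value $m = \min(p,2n+2-p)$ when the fibers are K\"ahler.

One would like the $F^p$ to be locally free, with the Brieskorn modules of the functions $f_s$ as fibers. We show in section 4 that this is false, even for projective degenerations of surfaces satisfying $(H0)$, $(H1)$ and $(H2)$. We also show that $(H1)$ does not imply $(H2)$. This answers the question in [B.12, 1.1].

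The proof in [B.12] goes through a local structure theorem for the cohomology sheaves of $\cK$. That theorem is false under $(H0)$ alone (see 4.1), so our argument is global. We get coherence from a theorem of Kashiwara and Schapira [K.-S.12]. We then trivialize the connection on the infinitesimal neighbourhoods of a point of $S$, and show that it is trivial on an actual neighbourhood.

When $S$ is a point, the proper case is in [B.08] and the local theory is in [B.-S.07]. The comparison with vanishing cycles is due to Sabbah and Saito [Sa.10], [S.-S.14]. The reduction to normal crossings in 2.1 is adapted from [B.-S.07] and [S.-S.14]. The count of lengths in 3.1 goes back to [D.68], and the saturation argument is in the spirit of [G.-L.73]. Regular singularities with parameters are studied in [F.-M.-S.19] and, over a complete local base, in [H.-S.-T.21]. The K\"ahler case uses the degeneration theorem of Barannikov and Kontsevich (see [Sa.99]) as extended by Mochizuki [Mo.25]. The main theorem uses no Hodge theory.

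\tableofcontents

\section{The relative complexes and their direct images.}

\subsection{Our situation.}

\parag{Notations} The space $S$ need not be reduced. We write $(\Omega^\bullet,d)$ for the $S$-relative de Rham complex of $X$. Thus $Z = \{df = 0\}$ and $Y = \{f=0\}$. The restriction of $f$ to $X_s = \pi^{-1}(s)$ is $f_s$.

\parag{The situation $(@)$} The map $Z \to S$ is proper, and no $X_s$ has a compact connected component. In particular $f_s$ is nowhere locally constant. We are in this situation unless we say otherwise.

\parag{Hypothesis $(H)$} The set $Z$ is contained in $Y$.

\medskip

Both $(@)$ and $(H)$ hold when $(H0)$ holds and $Y$ is proper over $S$.

Let $\cO_S[[b]]$ be the sheaf $U \mapsto \cO_S(U)[[b]]$ and let $\cO_S((b)) = \cO_S[[b]][b^{-1}]$. We consider coherent $\cO_S[[b]]$-modules $E$ with an operator $a$ such that
$$ a(gx) = g\,ax + b^2(\partial_b g)\,x \qquad (g \in \cO_S[[b]],\ x \in E).$$
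We put $\theta = b^{-1}a$ on $E[b^{-1}]$, so that $\theta b = b(\theta+1)$. The $a$-torsion and the $b$-torsion of $E$ are $A(E)$ and $B(E)$.

If $a^NE \subset bE$, then $a^{Nj}E \subset b^jE$ for all $j$, because $ab^j = b^j(a+jb)$. When this holds locally, formal series in $a$ act on $E$. So $E$ is a module over Barlet's sheaf $\A$ of formal series in $a$ and $b$.

An (a,b)-module is a free module $E$ as above with $S$ a point. It is \emph{geometric} when it is contained in a $\theta$-stable one, $E'$, such that the eigenvalues of $\theta$ on $E'/bE'$ are positive rational numbers. The relative notions are those of [B.12, section 3].

\begin{defn}\label{geom}
An $\A$-module $E$ is {\bf $S$-small} when
\begin{enumerate}[1)]
\item $\bigcap_j b^jE \subset A(E)$;
\item $B(E) \subset A(E)$;
\item locally on $S$, a power of $a$ kills $A(E)$;
\item the kernel and the cokernel of $b$ are $\cO_S$-coherent.
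\end{enumerate}
It is {\bf geometric} when, in addition, the fiber of $F = E/B(E)$ at each $s \in S$ is a geometric (a,b)-module.
\end{defn}

The fiber is here $F_s/\m_sF_s$ divided by its $b$-torsion. Proposition \ref{exB} shows that this torsion occurs even under all the hypotheses of [B.12].

\parag{Asymptotic expansions} Let $\Theta$ be an endomorphism of a finite dimensional vector space $V$, with eigenvalues in $\Q\,\cap\,]0,1]$. We make $\theta$ act on $V\otimes\cO_S((b))$ by $\Theta + b\partial_b$. The lattice $V\otimes\cO_S[[b]]$ is a direct sum of modules of asymptotic expansions in the sense of [B.12, 1.2], one for each Jordan block.

A finite dimensional $\C((b))$-module with an operator $\theta$ is \emph{regular} when it has a $\theta$-stable lattice. We use two classical facts [D.70, ch.~II].
\begin{itemize}
\item There is at most one $\theta$-stable lattice $\Xi$ such that the eigenvalues of $\theta$ on $\Xi/b\Xi$ lie in $\Q\,\cap\,]0,1]$. We call it the \emph{Deligne lattice}. It has the form $V[[b]]$ above.
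\item (Fuchs.) In a regular module of dimension $\mu$, every element is killed by a monic polynomial in $\theta$ of degree $\leq \mu$ with coefficients in $\C[[b]]$.
\end{itemize}

\subsection{The complexes.}

Let $K^q$ and $I^q$ be the kernel and the image of $df\wedge$ in $\Omega^q$. The sheaves $J^q = K^q/I^q$ are coherent and supported in $Z$, and $K^0 = 0$. Put
$$ \cG^q = \Omega^q[[b]][b^{-1}], \qquad D = d - b^{-1}df\wedge, \qquad a = f + b^2\partial_b .$$
The operators $a$ and $b$ commute with $D$. They preserve the subcomplexes
$$ \cK^q = K^q + b\,\Omega^q[[b]], \qquad \cK'^q = I^q + b\,\Omega^q[[b]], \qquad \cL^q = b^{-q}\Omega^q[[b]] .$$
The complex $\cL$ is the formal twisted de Rham complex, and $\cK$ is its d\'ecalage in the sense of [B.-O.78]. A hat means that $\Omega^\bullet$ is replaced by its $f$-adic completion $\hat\Omega^\bullet$. The complex of [B.12] is $\hat\cK$.

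\begin{lemma}\label{basic}
\begin{enumerate}[i)]
\item The maps $b : \cK \to \cK'$ and $\cK/b\cK \to \cK/\cK' = (J^\bullet,d)$ are quasi-isomorphisms. On $J^\bullet$ the operator $a$ acts by $f$.
\item We have $\cL/b\cL = (\Omega^\bullet,-df\wedge)$. If $\cK_j = \cK\cap b^j\cL$, then $\cK_1 = \cK$ and $\cK_j/\cK_{j+1} = \tau_{\leq j}(\Omega^\bullet,-df\wedge)$.
\item For $q = \min(p,n+1)$ we have $\tau_{\leq p}(b^q\cL) \subset \cK$.
\item The complexes $\cK$, $\cL$, $\cG$ are acyclic outside $Z$. Under $(H)$, the map $\cK \to \hat\cK$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

\parag{proof} The terms of $\cK'/b\cK$ are $I^q \oplus b(\Omega^q/K^q)$. This complex is acyclic because $df\wedge : \Omega^q/K^q \to I^{q+1}$ is bijective. This gives i). Assertions ii) and iii) are read off degree by degree.

For iv), take sections on a small Stein open set $U$. We get $b$-complete complexes without $b$-torsion, so we may argue modulo $b$. The proof of i) applies to these complexes of sections. So it is enough to treat the differential $df\wedge$, which is exact outside $Z$.

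Under $(H)$, a power $f^N$ lies in the ideal of the relative partial derivatives of $f$ on $U$. So $f^N$ is homotopic to zero on the cone of $(\Omega^\bullet(U),df\wedge) \to (\hat\Omega^\bullet(U),df\wedge)$. But $f^N$ is injective on both complexes, with the same cokernel. So it is also a quasi-isomorphism of this cone, which is therefore acyclic. \fin

\parag{The complex $\tilde\cK$} The theorem of [B.12] also concerns a quotient $\tilde\cK$ of $\hat\cK$, in which the forms coming from $S\times\C$ are killed. In order that $b$ act on it, we divide by the whole subcomplex coming from $S\times\C$,
$$ \cT = \big[\, b\,\cO_S[[f]][[b]] \overset{D}{\longrightarrow} \cO_S[[f]][[b]]\,df \,\big] .$$
This subcomplex is acyclic. So under $(H)$ the complexes $\cK$, $\hat\cK$ and $\tilde\cK = \hat\cK/\cT$ have the same direct images. Note that $df = D(-b)$ is already a boundary in $\cK$: all three complexes correspond to vanishing cycles, as in [S.-S.14, (1.5.4)]. The complex $(\hat K^\bullet,d)$, which corresponds to nearby cycles, is treated in 3.4.

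\subsection{Coherence.}

We use the following case of [K.-S.12, 1.2.5, 1.5.7, 1.5.12 and 1.6.4].

\begin{thm}[Kashiwara and Schapira]\label{KS}
The sheaf of rings $\cO_S[[b]]$ is noetherian, and its coherent modules are $b$-complete. Let $\cC$ be a bounded complex of $\pi^{-1}(\cO_S[[b]])$-modules. Assume that its terms are $b$-complete, without $b$-torsion, and acyclic on Stein open sets. If $R\pi_*(\cC/b\,\cC)$ has $\cO_S$-coherent cohomology, then $R\pi_*\cC$ has $\cO_S[[b]]$-coherent cohomology.
\end{thm}

Noetherian means here that the sheaf is coherent, that its stalks are noetherian, and that increasing sequences of coherent submodules are locally stationary. The acyclicity condition holds for countable products of coherent sheaves or of their $f$-adic completions, by theorem B and the Mittag-Leffler argument.

\parag{Notations} We put
$$ E^p = R^p\pi_*\cK, \qquad F^p = E^p/B(E^p), \qquad L^p = R^p\pi_*\cL, \qquad G^p = R^p\pi_*\cG .$$
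We write $E^p(g)$, $G^p(g)$, \dots\ for the same objects attached to another function $g$.

When $s \in S$ is fixed, $(\cO,\m)$ is the local ring of $S$ at $s$ and $\cO_k = \cO/\m^k$. The restriction of $(X,f)$ over $\cO_k$ is $(X^{(k)},f^{(k)})$. We put $R = (\cO_S[[b]])_s$, a noetherian local ring, and $\Lambda = R[b^{-1}]$.

\begin{prop}\label{coh}
The sheaves $E^p$, $B(E^p)$, $F^p$ and $L^p$ are coherent over $\cO_S[[b]]$, and $G^p = E^p[b^{-1}] = L^p[b^{-1}]$. For $s \in S$, the ring $R$ is flat over $\cO$, we have $R/\m^kR = \cO_k[[b]]$, and
$$ H^p\big((R\pi_*\cL)_s\otimes^{\mathbb L}_{\cO}\cO_k\big) = L^p(f^{(k)}) .$$
\end{prop}

\parag{proof} The sheaves $R^i\pi_*J^q$ are coherent by Grauert's theorem, as $Z$ is proper over $S$. By lemma \ref{basic}, theorem \ref{KS} applies to $\cK$ and to $\cL$. The kernels of the $b^j$ on $E^p$ form a locally stationary sequence, so $B(E^p)$ is coherent. The stalks at $s$ of our direct images are hypercohomology groups of the compact set $Z_s$. So they commute with inverting $b$.

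The functor $M \mapsto (\pi^*M)[[b]]$ is exact on coherent $\cO_S$-modules, by flatness of $\pi$ and theorem B. Using a presentation of $M$, we see that it equals $M\otimes_{\cO_S}\cO_X[[b]]$. So $\cO_X[[b]]$ is flat over $\cO_S$, and its reduction modulo $\m^k$ is $\cO_{X^{(k)}}[[b]]$. The same argument applies to $\cO_S[[b]]$. The projection formula on $Z_s$ gives the last assertion. \fin

\section{The absolute case and its infinitesimal deformations.}

\subsection{Use of an absolute desingularisation.}

In this paragraph $g$ is a holomorphic function on a manifold $W$, nowhere locally constant, and $\Gamma$ is a compact subset of $g^{-1}(0)$. The complexes are those of $g$, the base being a point. Later $W$ will be either a fiber $X_s$ or, when $S$ is smooth, the total space $X$.

\begin{lemma}\label{nc}
Assume that each point of $\Gamma$ is the center of a chart in which $g = z^\alpha$. Let $F$ be the image of $H^p(\Gamma,\cK)$ in $H^p(\Gamma,\cG)$. Then $\theta F \subset F$, and $Q(\theta)F \subset bF$ for a polynomial $Q$ with roots in $\Q\,\cap\,]0,1]$.
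\end{lemma}

\parag{proof} In such a chart, let $i$ run through the indices with $\alpha_i>0$. Let $\iota_i$ and $\ell_i$ be the contraction and the Lie derivative along $z_i\partial/\partial z_i$. For $\omega \in K$ we have $\alpha_i\, g\,\omega = dg\wedge\iota_i\omega$. So $gK \subset I$ and $a\cK \subset \cK'$.

Thus $a$ and $b$ are two maps of pairs $(\cK,b\cK) \to (\cK',b\cK')$, and the second is a quasi-isomorphism. So $\theta = b^{-1}a$ acts, compatibly with the natural maps, on $H^p(\Gamma,\cK)$, on $H^p(\Gamma,\cK/b\cK)$, and on the hypercohomology spectral sequence of the latter. The homotopy $b\iota_i$ is also a map of these pairs, and
$$ D\,b\iota_i + b\iota_i\,D = b(\ell_i + \alpha_i b\partial_b) - \alpha_i a .$$
Hence $\alpha_i\theta = \ell_i$ on the cohomology sheaves of $\cK/b\cK \simeq (J^\bullet,d)$.

Let $\omega \in K$ be a germ at the origin. Expand it in monomial forms; these are eigenvectors of the $\ell_i$, with eigenvalues in $\mathbb N$. The residue of the equation $(dg/g)\wedge\omega = 0$ shows that the restriction of $\omega$ to $\{z_i=0\}$ vanishes. So the eigenvalue $0$ of $\ell_i$ does not occur. Therefore
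$$ \omega' = \prod_i\prod_{k=1}^{\alpha_i}(\ell_i-k)\,\omega $$
involves only eigenvalues $\geq \alpha_i+1$ of $\ell_i$, for every $i$. It is divisible by $g$, so $\omega' \in gK \subset I$.

This proves that $\prod_{i,k}(\theta - k/\alpha_i)$ kills the cohomology of $\cK/b\cK$ at the origin. Only finitely many $\alpha$ occur on $\Gamma$. By the spectral sequence, a product $Q$ of such polynomials kills $H^p(\Gamma,\cK/b\cK)$. The lemma follows. \fin

\begin{prop}\label{abs}
\begin{enumerate}[i)]
\item Let $v \in H^p(\Gamma,\cG)$ satisfy $P(\theta)v = 0$, where $P$ is a polynomial with positive real roots. Then $v$ comes from $H^p(\Gamma,b\cL)$.
\item Assume that $\dim W = n+1$ and that $\Gamma$ is the whole critical set of $g$. Then $G^p(g)$ has a Deligne lattice $\Xi$, and $F^p(g) \subset \Xi$. Moreover $\Xi$ is contained in the image of $b^kL^p(g)$, where $k = \max(1,p-n)$.
\end{enumerate}
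\end{prop}

\parag{proof} Shrink $W$ around $\Gamma$, and let $\rho : W_1 \to W$ be an embedded resolution of $g$ which is an isomorphism outside the critical set. Put $g_1 = g\circ\rho$ and $\Gamma_1 = \rho^{-1}(\Gamma)$. Let $F_1 \subset G_1 = H^p(\Gamma_1,\cG_{g_1})$ be the module of lemma \ref{nc}. We have $G_1 = F_1[b^{-1}]$.

The complex $\cL$ has a fine resolution with terms $b^{-i}\cC^{i,j}[[b]]$ and differential $d - b^{-1}dg\wedge$. Here $\cC^{i,j}$ may be taken to be either the smooth forms or the currents of type $(i,j)$. Pulling back a smooth form and pushing it forward as a current gives the same form. So $\rho^* : H^p(\Gamma,\cG) \to G_1$ has a $\C((b))$-linear left inverse $\rho_*$, which preserves the images of the cohomology of $\cL$. The map $\rho^*$ commutes with $\theta$.

i) Suppose $\rho^*v \in b^{-j}F_1$ with $j \geq 1$. Then $Q(\theta+j)\rho^*v \in b^{1-j}F_1$. The roots of $Q(x+j)$ are $\leq 0$, so this polynomial is prime to $P$. Hence $\rho^*v \in b^{1-j}F_1$, and by induction $\rho^*v \in F_1$. Since $\cK \subset b\cL$, it remains to apply $\rho_*$.

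ii) The critical set of $g_1$ is contained in $\Gamma_1$. So $F_1 = F^p(g_1)$ is finitely generated, by proposition \ref{coh}. Let $\Xi = (\rho^*)^{-1}(F_1)$. It is a $\theta$-stable lattice containing $F^p(g)$, and $\Xi/b\Xi$ injects into $F_1/bF_1$. So it is the Deligne lattice.

The sheaves $J^q$ of $g_1$ have supports of dimension $\leq n$. By lemma \ref{basic} ii), we have $H^p(\Gamma_1,\cK_j/\cK_{j+1}) = 0$ for $j+n<p$. So every class in $H^p(\Gamma_1,\cK)$ comes from $\cK_k \subset b^k\cL$. We apply $\rho_*$ again. \fin

\parag{Remark} In the situation $(@)$ the function $f_s$ has finitely many critical values $c$, and
\begin{equation}\label{dec}
G^p(f_s) = \bigoplus_c G^p_c(f_s), \qquad G^p_c(f_s) = H^p\big(Z_s\cap f_s^{-1}(c),\,\cG_{f_s}\big).
\end{equation}
By ii), applied to $f_s-c$, the summand $G^p_c(f_s)$ is regular for the operator $\theta - c\,b^{-1}$. So $G^p(f_s)$ is regular if and only if $G^p_c(f_s) = 0$ for all $c\neq0$. In that case it has a Deligne lattice, which contains $F^p(f_s)$.

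\subsection{Infinitesimal deformations.}

The next lemma is the crystalline invariance of de Rham cohomology, with an exponential twist.

\begin{lemma}\label{artin}
For $s\in S$ and $k\geq1$, there is an $\cO_k((b))$-linear isomorphism $G^p(f^{(k)}) \simeq \cO_k\otimes_\C G^p(f_s)$ which commutes with $\theta$.
\end{lemma}

\parag{proof} The space $X^{(k)}$ is obtained by gluing trivial deformations of open sets of $X_s$. The gluing maps are $\exp\xi_{ij}$, where the $\xi_{ij}$ are holomorphic vector fields with coefficients in $\m\cO_k$. Let $\cC$ be the complex of smooth forms on $X_s$. Through Lie derivatives, the same cocycle glues copies of $\cC\otimes\cO_k$ into a bigraded differential algebra $\cC^{(k)}$. This is a Dolbeault resolution of the relative de Rham complex of $X^{(k)}$. By the Dolbeault lemma on polydiscs, applied to each coefficient, the complex
$$ \big(\cC^{(k)}[[b]][b^{-1}],\ d - b^{-1}df^{(k)}\wedge\big) $$
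computes $G^p(f^{(k)})$.

Smooth complex vector fields form a fine sheaf. By induction on the powers of $\m$, the cocycle $\exp\xi_{ij}$ is thus a coboundary for such fields. So $\cC^{(k)} \simeq \cC\otimes\cO_k$ as differential graded algebras, by an isomorphism which is the identity modulo $\m$. It carries $f^{(k)}$ to $f_s+h$, with $h \in \cC^0\otimes\m\cO_k$. As $h$ is nilpotent, $e^{h/b}$ is a polynomial in $b^{-1}$. The identities
\begin{align*}
\big(d - b^{-1}d(f_s+h)\wedge\big)\, e^{h/b} &= e^{h/b}\,\big(d - b^{-1}df_s\wedge\big),\\
(f_s+h+b^2\partial_b)\, e^{h/b} &= e^{h/b}\,(f_s+b^2\partial_b)
\end{align*}
give the isomorphism. \fin

\section{The finiteness theorem.}

\subsection{The connection is locally constant.}

We need two algebraic lemmas.

\begin{lemma}\label{length}
Let $(R_0,\n)$ be a noetherian local ring, and let $C$ be a bounded complex of $R_0$-modules with finitely generated cohomology. Assume that for all $p$ and $k$
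$$ \operatorname{length} H^p(C\otimes^{\mathbb L}R_0/\n^k) = \operatorname{length}(R_0/\n^k)\cdot\dim H^p(C\otimes^{\mathbb L}R_0/\n).$$
Then $C$ is quasi-isomorphic to a complex of finite free modules with zero differential.
\end{lemma}

\parag{proof} Let $P$ be a minimal free resolution of $C$. The right hand side is the length of $P^p/\n^kP^p$. So the differential of $P$ vanishes modulo $\n^k$ for all $k$. By Krull's theorem it is zero. \fin

Fix $s \in S$ and let $\p = \m\Lambda$. It is a maximal ideal, and $\Lambda/\p^k = \cO_k((b))$. In general $\Lambda$ has other maximal ideals, but the connection allows us to ignore them.

\begin{lemma}\label{nak}
Let $M$ be a finitely generated $\Lambda$-module, with an additive operator $\theta$ such that $\theta(gx) = g\,\theta x + (b\partial_bg)\,x$.
\begin{enumerate}[i)]
\item If $M = \p M$, then $M=0$.
\item If $M_\p$ is free of rank $\mu$, then $M$ is projective of rank $\mu$.
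\end{enumerate}
\end{lemma}

\parag{proof} i) The annihilator of $M$ is stable by $b\partial_b$. It contains an element $g = \sum_{j\geq j_0}g_jb^j$ which is not in $\p$. So some $g_k$ is a unit of $\cO$. Then $\prod_{j_0\leq j<k}(b\partial_b-j)\,g$ is the product of $b^k$ by a unit of $R$, and it kills $M$.

ii) The operator $1+\varepsilon\theta$ identifies the two extensions of $M$ to $\Lambda[\varepsilon]/(\varepsilon^2)$ along $1$ and $1+\varepsilon b\partial_b$. Fitting ideals commute with base change, so those of $M$ are stable by $b\partial_b$. Now apply i) to $\mathrm{Fitt}_{\mu-1}(M)$ and to $\Lambda/\mathrm{Fitt}_\mu(M)$. Both vanish, which means that $M$ is projective of rank $\mu$. \fin

\begin{prop}\label{const}
In the situation $(@)$ the following holds.
\begin{enumerate}[i)]
\item The stalk $G^p_s$ is projective over $\Lambda$, and $G^p_s/\m^kG^p_s = G^p(f^{(k)})$. The dimension of $G^p(f_s)$ is locally constant on $S$.
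\item Assume that $G^p(f_s)$ is regular for all $s\in S$. Then $G^p$ is locally isomorphic to $V\otimes\cO_S((b))$ with $\theta = \Theta+b\partial_b$, where $\Theta \in \mathrm{End}(V)$ is constant and has its eigenvalues in $\Q\,\cap\,]0,1]$.
\end{enumerate}
\end{prop}

\parag{proof} Put $G = G^p_s$ and $\mu = \dim G^p(f_s)$.

i) By proposition \ref{coh} and lemma \ref{artin}, we may apply lemma \ref{length} to the complex $(R\pi_*\cL)_s\otimes_R\Lambda_\p$. So $G_\p$ is free of rank $\mu$, and restriction identifies $G/\m^kG$ with $G^p(f^{(k)})$. By lemma \ref{nak}, $G$ is projective of rank $\mu$. Hence $\mathrm{Fitt}_{\mu-1}(F^p)$ vanishes at $s$, and $\mathrm{Fitt}_\mu(F^p)$ contains a power of $b$ at $s$. By coherence this remains true near $s$.

ii) We first construct a $\theta$-stable lattice, and then a trivialization.

\parag{Step 1} Say that an element $e$ is \emph{bounded} when the $\theta^ke$, $k \geq 0$, generate a finitely generated $R$-module. Equivalently, $e$ is killed by a monic polynomial in $\theta$ with coefficients in $R$. We claim that all elements of $G$ are bounded.

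This property of a module passes to quotients and to extensions. Let $\n$ be the nilradical of $\cO$. As $\theta$ is $\cO$-linear, each $\n^jG/\n^{j+1}G$ is a quotient of a finite sum of copies of $G/\n G$. So it is enough to treat $G/\n G$.

Let $e \in G$, and choose a split $\Lambda$-linear injection $\sigma : G\to\Lambda^r$. Extend $e$ and $\sigma$ to a neighbourhood $U$ of $s$. We may assume that all fibers of $G^p$ on $U$ have dimension $\mu$, and that the $\sigma(\theta^je)$ with $j<\mu$ have poles of order $\leq N$ in $b$. At a point $s'\in U$, Fuchs' criterion shows that the value of $\theta^ke$ is a $\C[[b]]$-linear combination of the values of the $\theta^je$ with $j<\mu$. So, for $l>N$, the coefficient of $b^{-l}$ in $\sigma(\theta^ke)$ vanishes at every point of $U$. Its entries are therefore nilpotent.

Modulo $\n$, all the $\sigma(\theta^ke)$ thus lie in the noetherian module $b^{-N}(R/\n R)^r$. As $\sigma$ remains injective modulo $\n$, the claim is proved.

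It follows that the sum $F^\sharp = \sum_k\theta^kF^p$ is finite at $s$, hence near $s$. It is a coherent $\theta$-stable lattice of $G^p$.

\parag{Step 2} By the remark in 2.1, we may write $G/\m G = G^p(f_s) = V((b))$, with $\Theta$ as in the statement. Consider the complex of flat $\cO$-modules
$$ C = \big[\, \mathrm{Hom}_\C(V,G) \overset{T}{\longrightarrow} \mathrm{Hom}_\C(V,G) \,\big], \qquad T\varphi = \theta\varphi-\varphi\Theta .$$
Put $M = \mathrm{Hom}_\C(V,F^\sharp)$. The action of $T$ on $b^jM/b^{j+1}M$ is that of $T+j$ on the coherent $\cO_S$-module $M/bM$. On this module $T$ satisfies, near $s$, a monic equation with bounded holomorphic coefficients. So there is an $N$ such that $T+j$ is invertible for all $|j|\geq N$, on a neighbourhood of $s$ independent of $j$.

Hence $T$ is bijective on $M[b^{-1}]/b^{-N}M$. By completeness it is also bijective on $b^NM$. So the cohomology of $C$ is computed on the stalk of $b^{-N}M/b^NM$, and it is finitely generated over $\cO$.

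By i) and lemma \ref{artin}, we have $C/\m^kC \simeq \cO_k\otimes_\C C/\m C$. Lemma \ref{length} now shows that $H^0(C)\to H^0(C/\m C)$ is surjective. So the inclusion $V\subset G/\m G$ lifts to a map $\varphi : V \to G$ with $\theta\varphi=\varphi\Theta$.

The induced map $V\otimes\Lambda\to G$ commutes with $\theta$ and is bijective modulo $\p$. By lemma \ref{nak} i) it is surjective. It is then bijective, as both modules are projective of rank $\mu$. By coherence it extends to an isomorphism near $s$. \fin

In case ii), the subsheaf $V\otimes\cO_S$ is the sum of the generalized eigenspaces of $\theta$ for the eigenvalues in $]0,1]$. So the local lattices $V\otimes\cO_S[[b]]$ glue to a lattice $\Xi^p\subset G^p$. Its fibers are the Deligne lattices of the $G^p(f_s)$.

\subsection{The theorem.}

\begin{thm}\label{main}
Let $S$ be any complex space, and consider the situation $(@)$ with the hypothesis $(H)$. Then for every $p$:
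\begin{enumerate}[i)]
\item The sheaf $E^p = R^p\pi_*\hat\cK = R^p\pi_*\tilde\cK$ is coherent over $\cO_S[[b]]$ and is a geometric $\A$-module.
\item The connection $E^p[b^{-1}]$ is locally isomorphic to $(V\otimes\cO_S((b)),\ \Theta+b\partial_b)$, with $\Theta$ constant. Its fiber at $s$ is $G^p(f_s)$.
\item The saturation $F^\sharp = \sum_k\theta^kF^p$ is coherent. Locally on $S$, the action of $-\theta$ on $F^\sharp/bF^\sharp$ is killed by a polynomial with constant coefficients and rational roots. We call the minimal one the {\bf relative Bernstein polynomial}.
\item If $S$ is reduced, then $A(E^p)=B(E^p)$, we have $F^p\subset\Xi^p$, and the roots of the relative Bernstein polynomial are negative.
\end{enumerate}
Without $(H)$, and for a given $p$, the sheaf $F^p$ is a geometric $\A$-module if and only if $G^p_c(f_s)=0$ for all $s\in S$ and all $c\neq0$.
\end{thm}

\parag{proof} If $F^p$ is geometric, then all the $G^p(f_s)$ are regular, by proposition \ref{const} i). So the summands with $c\neq0$ in (\ref{dec}) vanish.

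Assume conversely that they vanish. This is the case under $(H)$. Proposition \ref{const} gives ii). As $F^p$ and $\Xi^p$ are two coherent lattices, we have locally
\begin{equation}\label{comm}
b^N\Xi^p \subset F^p \subset F^\sharp \subset b^{-N}\Xi^p
\end{equation}
for some $N$. So $F^\sharp$ is coherent, and $F^\sharp/bF^\sharp$ is a subquotient of $b^{-N}\Xi^p/b^{N+1}\Xi^p$. This gives iii).

We next check that $F^p$ is geometric. By (\ref{comm}) we have $a^{2N+1}F^p\subset bF^p$, so $F^p$ is an $\A$-module. Conditions 1), 2) and 4) of definition \ref{geom} hold because $F^p$ is coherent and has no $b$-torsion. For 3), we use the formula
$$ a^k = b^k(\theta+k-1)\cdots(\theta+1)\,\theta .$$
For $j\geq N$ the operator $\theta+j$ is injective on $b^{-N}\Xi^p$. So $a^NA(F^p)=0$.

The fiber of $F^p$ at $s$ is the image of $F^p_s$ in $G^p_s/\m G^p_s = G^p(f_s)$. Restriction to $X_s$ sends $\cK$ to the complex $\cK$ of $f_s$. So this image lies in $F^p(f_s)$, hence in the Deligne lattice. Thus it is geometric.

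Suppose $S$ is reduced, and write a section of $F^p$ as $\sum_j b^jx_j$ with $x_j\in V\otimes\cO_S$. We have just seen that the $x_j$ with $j<0$ vanish at every point. So $F^p\subset F^\sharp\subset\Xi^p$. In particular $a$ is injective on $F^p$, and the roots in iii) are negative.

It remains to treat the torsion under $(H)$. The sheaf $E^p/bE^p$ injects into $R^p\pi_*(J^\bullet,d)$, on which $a$ acts by $f$. Since $Z\subset Y$ and $Z$ is proper, a power of $f$ kills $J^\bullet$ locally over $S$. So $a^{N'}E^p\subset bE^p$ for some $N'$, and $E^p$ is an $\A$-module. Let $B = B(E^p)$, and choose $j$ locally so that $b^jB=0$. Then
$$ a^{N'j}B \subset B\cap b^jE^p = b^jB = 0 .$$
This gives condition 2) for $E^p$ and, together with $a^NA(F^p)=0$, condition 3). Conditions 1) and 4) follow from coherence. Finally $A(E^p)=B$ when $a$ is injective on $F^p$. \fin

\parag{Remark} By the comparison theorem of [Sa.10] and [S.-S.14], the dimension of $G^p_c(f_s)$ is that of the vanishing cohomology $H^{p-1}(f_s^{-1}(c),\varphi_{f_s-c}\,\C)$. So the last condition of the theorem is topological. We do not use this.

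\subsection{Bounds for the Bernstein polynomial.}

Mochizuki [Mo.25] proves the following: if $g$ is a holomorphic function with compact critical set on a K\"ahler manifold, then all the $L^p(g)$ are free over $\C[[b]]$. We need its consequence for families.

\begin{lemma}\label{kahler}
In the situation $(@)$, assume that the fibers $X_s$ are K\"ahler. Then $L^p$ is locally free over $\cO_S[[b]]$, and $L^p_s/\m L^p_s = L^p(f_s)$ for all $s$.
\end{lemma}

\parag{proof} Let $P$ be a minimal free resolution of $(R\pi_*\cL)_s$ over $R$. Then $P/\m P$ is a minimal complex over $\C[[b]]$ with free cohomology, so its differential is zero. By lemma \ref{artin}, the terms and the cohomology modules of $(P/\m^kP)[b^{-1}]$ have the same lengths. So the differential of $P$ vanishes modulo every $\m^k$, and it is zero. \fin

\begin{thm}\label{bound}
In the situation $(@)$ with the hypothesis $(H)$, let $S$ be reduced and let $1\leq p\leq 2n+1$. Consider the two cases:
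\begin{enumerate}[a)]
\item $S$ is smooth, and $m=\min(p,n+1)$;
\item $S$ is a point or the fibers $X_s$ are K\"ahler, and $m=\min(p,2n+2-p)$.
\end{enumerate}
In each case $b^{m-1}\Xi^p\subset F^p\subset\Xi^p$, and the roots of the relative Bernstein polynomial lie in $[-m,0[$.
\end{thm}

\parag{proof} The inclusions make $F^\sharp/bF^\sharp$ a subquotient of $\Xi^p/b^m\Xi^p$, which gives the assertion on the roots. Let $\bar L$ be the image of $L^p$ in $G^p$. By lemma \ref{basic} iii) we have $b^{\min(p,n+1)}\bar L\subset F^p$. So it is enough to prove that $\Xi^p\subset b^k\bar L$, with $k=1$ in case a) and $k=\max(1,p-n)$ in case b).

b) For a point this is proposition \ref{abs} ii). If the fibers are K\"ahler, write a section of $\Xi^p$ in a local basis of $L^p$. By lemma \ref{kahler} and the case of a point, its coordinates are divisible by $b^k$ at every point of $S$. As $S$ is reduced, they are divisible by $b^k$.

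a) Now $X$ is a manifold. Let $\cG_X$ and $\cL_X$ be the absolute complexes of $f$ on $X$. Fix $s$, and filter $\cG_X$ by the powers of the ideal generated by $\pi^*\Omega^1_S$, as in [K.-O.68]. We get a spectral sequence
$$ E_1^{i,j} = \Omega^i_{S,s}\otimes_\cO G^j_s \ \Longrightarrow\ H^{i+j}(Z_s,\cG_X).$$
Its first differential is an integrable connection $\nabla$ which commutes with $b$ and $\theta$.

So $\nabla$ preserves the free $\cO$-module $V\otimes\cO \subset G^j_s$, which is a sum of generalized eigenspaces of $\theta$. We replace $V$ by the space of horizontal sections of this module. This space is $\theta$-stable and still generates $\Xi^j$. Then $\nabla$ is the de Rham differential of $S$ on $V\otimes\Lambda$. By the Poincar\'e lemma on polydiscs, $E_2^{i,j}=0$ for $i>0$.

Therefore the map $H^p(Z_s,\cG_X)\to G^p_s$ is an isomorphism onto $V((b))$. The preimage of $v\in V$ is killed by $P(\theta)$, where $P$ is the minimal polynomial of $\Theta$. By proposition \ref{abs} i), with $W=X$ and $\Gamma=Z_s$, it comes from $H^p(Z_s,b\cL_X)$. The projection $\cG_X\to\cG$ sends $\cL_X$ to $\cL$. So $v\in b\bar L$. \fin

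\parag{Remark} The value of $m$ is optimal in case b), and in case a) for $p\leq n+1$; see 4.1. We do not know whether the bound in b) holds over every reduced base without the K\"ahler assumption.

\subsection{The complex $\mathrm{Ker}\,df$.}

Brieskorn modules are usually defined by the complex $(\hat K^\bullet,d)$, or by its quotient $\tilde K = \hat K/\cO_S[[f]]\,df$. In [B.12] these are compared with $\hat\cK$ locally on $Y$, using $(H1)$ and $(H2)$. After direct image these hypotheses are not needed.

\begin{prop}\label{kerdf}
In the situation $(@)$ with the hypothesis $(H)$, assume that $Y$ is proper over $S$.
\begin{enumerate}[i)]
\item The inclusion $\tilde K\to\tilde\cK$ induces isomorphisms $R^p\pi_*\tilde K\simeq E^p$.
\item The sheaf $N^p=R^p\pi_*\hat K$ is coherent over $\cO_S[[a]]$. If $S$ is reduced, then $N^p/A(N^p)$ is in a natural way a geometric $\A$-module.
\end{enumerate}
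\end{prop}

\parag{proof} The terms of $\hat K/f\hat K = K/fK$ are coherent and supported in $Y$. So $N^p$ is coherent, by theorem \ref{KS} with $a$ in place of $b$.

i) Consider the complex $\hat\cK/\hat K = \hat\cG/\hat\Omega[b^{-1}]$. Its sections are the series $\sum_{j\geq1}b^j\omega_j$. Multiply such a series by $e^{-f/b}$ and keep the positive powers of $b$:
$$ \Phi\Big(\sum_{j\geq1}b^j\omega_j\Big) = \sum_{j\geq1}b^j\sum_{k\geq0}\frac{(-f)^k}{k!}\,\omega_{j+k} .$$
The inner sums converge in $\hat\Omega$. The map $\Phi$ is bijective, its inverse being given by $e^{f/b}$. A direct computation shows that it carries $D$ to $d$, $a$ to $b^2\partial_b$, and $\theta$ to $b\partial_b$. So we have an exact sequence
$$ 0\to\hat K\to\hat\cK\to(b\hat\Omega[[b]],d)\to0 .$$

On the last complex $a$ is injective, with cokernel $(\hat\Omega,d)$. The kernel and the cokernel of $a$ are $\cO_S$-coherent on $N^p$. They are also $\cO_S$-coherent on $E^p$: by (\ref{comm}), this sheaf locally contains a copy of $b^j\Xi^p$, for $j$ large, with $\cO_S$-coherent quotient. Hence $R\pi_*\hat\Omega$ has coherent cohomology. By theorem \ref{KS}, the sheaves $P^p=R^p\pi_*(b\hat\Omega[[b]])$ are coherent over $\cO_S[[b]]$.

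The sheaves $\Omega^q/f^N\Omega^q$ are flat over $S$. As in proposition \ref{coh}, it follows that $\hat\Omega$ is flat over $S$, with fiber $\hat\Omega_{X_s}$. So the map
$$ R\Gamma(Y_s,\C)\otimes_\C bR \longrightarrow R\Gamma(Y_s,b\hat\Omega[[b]]) $$
becomes $R\Gamma(Y_s,\C)\to R\Gamma(Y_s,\hat\Omega_{X_s})$ after applying $\otimes^{\mathbb L}_R\C$. This last map is an isomorphism, because the de Rham complex of a manifold, completed along a compact analytic subset, computes the cohomology of that subset [H.-L.71]. By Nakayama's lemma the first map is an isomorphism too. In particular $P^p$ is locally a finite sum of copies of $b\cO_S[[b]]$.

Now $\Phi$ sends the image of $\cT$ onto the subcomplex of $b\hat\Omega[[b]]$ of forms coming from $S\times\C$. This subcomplex is a resolution of the inverse image of $b\cO_S[[b]]$ on $Y$. So $R\pi_*(\tilde\cK/\tilde K)=0$, which proves i).

ii) Let $M^p=R^p\pi_*\hat\Omega[b^{-1}]$ be the Gauss-Manin system. We have an exact sequence, compatible with $a$ and $\theta$,
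$$ G^{p-1}\overset{\gamma}{\longrightarrow}P^{p-1}\longrightarrow M^p\longrightarrow G^p\overset{\gamma}{\longrightarrow}P^p .$$
The map $\gamma$ kills $b^{-j}V\otimes\cO_S$ for $j\geq1$, since the eigenvalues of $\theta$ there are $\leq0$. So the preimage $M_+\subset M^p$ of $\Xi^p$ is an extension
$$ 0\to P^{p-1}/\gamma(\Xi^{p-1})\to M_+\to\mathrm{Ker}(\gamma|_{\Xi^p})\to0 .$$
The operator $\theta$ is bijective on $\Xi^\bullet$ and on $P^\bullet$, hence on $M_+$. We define $b=a\theta^{-1}$ on $M_+$. It satisfies $ab-ba=b^2$, and it is injective, being a right inverse of the operator $b^{-1}$ of $M^p$.

The same formula gives the usual $b$ on $\Xi^\bullet$ and on $P^\bullet$. So $\gamma|_{\Xi^\bullet}$ commutes with $b$, and the two ends of the extension are coherent over $\cO_S[[b]]$. The right end has no $b$-torsion. It follows that $M_+$ is $b$-complete and coherent. It also follows that $M_+/bM_+$ is killed by a polynomial in $\theta$ with roots in $\Q\,\cap\,]0,1]$. Thus $M_+$ is geometric and has no $a$-torsion.

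Finally, $\hat\Omega[b^{-1}]/\hat K=\hat\cG/\hat\cK$. So the image of $N^p$ in $M^p$ is the preimage of $F^p$. By theorem \ref{main} iv), it is a coherent submodule of $M_+$, locally containing some $b^NM_+$. Hence it is geometric. The kernel of $N^p\to M^p$ is a quotient of $R^{p-1}\pi_*(\hat\cG/\hat\cK)$. This sheaf is an extension of $B(E^p)$ by $G^{p-1}/F^{p-1}$, so it is of $a$-torsion. The kernel is therefore $A(N^p)$. \fin

We do not define an action of $b$ on the torsion of $N^p$.

\section{Examples.}

\subsection{On the hypotheses and the bounds.}

\begin{enumerate}
\item The hypothesis $(H)$ cannot be dropped. For $f=x^2+y^2+s$, the module $E^2$ is free on one generator $e$, with $ae=(s+b)e$. Compact components must also be excluded: for $f=0$ on a compact connected manifold we get $E^0=\C[[b]]$ with $\theta=b\partial_b$, which is not geometric.

\item The theorem is not local on $X$. The function $f=x^2+y^2+sz$ on $S\times\C^3$, where $S$ is a disc, satisfies $(H0)$. Its relative partial derivatives form a regular sequence, so $J^q=0$ for $q<3$. Let $\mathcal E$ be the stalk at the origin of the third cohomology sheaf of $\cK$. By lemma \ref{basic} i), it has no $b$-torsion, and $\mathcal E/b\mathcal E=\C\{z\}$ with $s$ acting by zero. So $\mathcal E$ is not finitely generated over $R$. Thus the conclusion of the local theorem [B.12, 2.3.1] fails under $(H0)$ alone.

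\item Let $S$ be a point and let $T$ be a compact torus of dimension $n+1-m$. Take $f=z_1^\delta+\dots+z_m^\delta$ on $\C^m\times T$. By lemma \ref{basic} i) and the Poincar\'e lemma on $T$, the module $E^{m+j}$ is the tensor product of $H^j(T,\C)$ with the Brieskorn lattice of $f$ on $\C^m$. For $p=m$ and for $p=2n+2-m$, the Bernstein polynomial of $E^p$ thus has the roots $-m/\delta$ and $-m+m/\delta$. As $\delta$ grows, they tend to the two ends of $[-m,0[$.
\end{enumerate}

\subsection{Two families of degenerations of surfaces.}

Let $W$ be the total space of $\cO(-1)\oplus\cO(-1)$ over $\PP^1$, with coordinate $z$ on the base and coordinates $x,y$ on the fibers. The form $dx\wedge dy\wedge dz$ extends to a trivialization of its canonical bundle. A binary form of degree $\delta\geq2$ in $(x,y)$, whose coefficients are polynomials of degree $\leq\delta$ in $z$, is a function on $W$. It also defines a curve in $\PP^1\times\PP^1$.

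Let $f_s$ be a family of such forms over a small disc $S$, and assume that the curves are smooth. Define
$$ X=\{f_s(z;x,y)=t\,w^\delta\}\subset\overline W\times\C\times S ,$$
where $\overline W$ is the projective completion of $W$, with fiber coordinates $[x:y:w]$. The open set $\{w\neq0\}$ is $S\times W$, and $f=t$ extends our functions. The map $(\pi,f):X\to S\times\C$ is projective. As the curves are smooth, it is a submersion outside the zero section $Z=S\times\PP^1$.

So $Y$ is proper over $S$ and $(H0)$ holds. After blowing up $Z$, the function $f$ is the product of the $\delta$-th power of an equation of the exceptional divisor by an equation of the curve. So $(H1)$ holds as well.

\begin{lemma}\label{seq}
Put $Q=\pi_*J^3$, on which $b$ acts by zero. There is an exact sequence
$$ 0\to E^3\to b^2L^3\to Q\to0 ,$$
and $L^3$ is locally free. In particular $F^3=E^3$. The same holds for $f_0$, compatibly with restriction.
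\end{lemma}

\parag{proof} As $Z$ has codimension $2$, we have $J^0=J^1=0$. So $\cK_2\to\cK$ is a quasi-isomorphism, by lemma \ref{basic} ii). Moreover
$$ b^2\cL/\cK_2=[\Omega^2/K^2\to\Omega^3]\simeq J^3[-3] .$$
This gives the sequence, except for surjectivity. By lemma \ref{kahler} all the $L^p$ are locally free. So $L^3$ maps onto $R^3\pi_*(\Omega^\bullet,df\wedge)$. This sheaf maps onto $Q$, because $R^2\pi_*J^2=0$. \fin

We recall the meaning of $(H2)$ from [B.12, definition 1.1.3]. Each point of $Y$ is the center of a relative chart $S'\times U$ with the following property. For every small $\varepsilon>0$ there is $\eta>0$ such that $(\pi,f)$, restricted to $(S'\times B_\varepsilon)\cap\{0<|f|<\eta\}$, is a fibration over $S'\times D^*_\eta$. This fibration must be independent of $\varepsilon$ and $\eta$. Note that $S'$ does not depend on $\varepsilon$.

\begin{prop}\label{exB}
Take $\delta=5$ and
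$$ f_s=x^5+y^5+z^2x^3y^2+sz\,x^2y^3+z^3g(z;x,y),$$
where $g$ is a general binary quintic with coefficients of degree $\leq2$ in $z$. Then $(H0)$, $(H1)$ and $(H2)$ hold, but $F^3/sF^3$ has nonzero $b$-torsion. So $F^3$ is not locally free over $\cO_S[[b]]$.
\end{prop}

\parag{proof} The form $f_0(0;\cdot)$ has simple roots. For each $z\neq0$ in $\PP^1$, the form $f_0(z;\cdot)$ runs through all binary quintics as $g$ varies. Those with at most three distinct roots have codimension $2$. By this count and Bertini's theorem, the curve $\{f_0=0\}$ is smooth and simply branched over $\PP^1$. So the discriminant of $f_s(z;\cdot)$ has simple zeros in $z$ for small $s$, and they depend holomorphically on $s$.

We check $(H2)$ at a point of $Z$; it is clear elsewhere. Translate the local coordinate $z$, holomorphically in $s$, so that the binary forms have simple roots for $s\in\overline{S'}$ and $0<|z|\leq\varepsilon_0$. Fix $\varepsilon\leq\varepsilon_0$, and put $r^2=|x|^2+|y|^2$. Consider a point where a fiber of $f_s$ is tangent to the sphere of radius $\varepsilon$, with $r \neq 0$. There $(f_x,f_y,f_z)=\lambda(\bar x,\bar y,\bar z)$, hence
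$$ \frac{|f_z|}{|(f_x,f_y)|}=\frac{|z|}{r},\qquad \delta f=\lambda r^2 .$$
For $|z|\geq\varepsilon/2$, the left side of the first equation is $O(r)$, by homogeneity. So $r$ is bounded below at such points. Then $|\lambda|$ is bounded below, and so is $|f|$, by the second equation. For small $\eta$, Ehresmann's theorem now gives the fibration. As $S'$ is a disc, it is the pull-back of the Milnor fibration of the central function. So it does not depend on $\varepsilon$ and $\eta$.

Now work at $z=s=0$. The algebra $\C\{z,s\}[x,y]/(f_x,f_y)$ is graded by the degree in $(x,y)$. It is free over $\C\{z,s\}$, with basis $x^iy^j$ for $i,j\leq3$. Modulo $(z,s)^2$ we have in this algebra
$$ xf_z\equiv s\,x^3y^3,\qquad yf_z\equiv2z\,x^3y^3 .$$
So the class of $x^3y^3\,dx\wedge dy\wedge dz$ in $J^3$ is nonzero and is killed by $x$, $y$, $z$ and $s$. Extended by zero, it is a nonzero section of $Q$ killed by $s$. By lemma \ref{seq} and the snake lemma, the kernel of $s$ on $Q$ injects into $F^3/sF^3$. It is killed by $b$. \fin

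\begin{prop}\label{exA}
Take $\delta=4$ and
$$ f_s=u(z)x^4+s\,x^2y^2+v(z)y^4 ,$$
where $u$ and $v$ have degree $4$, the product $uv$ has eight distinct roots, and $u(0)=0$. Then $(H0)$ and $(H1)$ hold, but $(H2)$ fails. Moreover the fiber of $F^3$ at $0$, taken modulo torsion, is strictly smaller than $F^3(f_0)$.
\end{prop}

\parag{proof} The curve $\{f_0=0\}$ is smooth, so $(H0)$ and $(H1)$ hold over a small disc.

Consider a point of $Z$ where the binary form has $k$ distinct roots. By A'Campo's formula [A.75], applied to the blow-up of $Z_s$, the Milnor fiber of $f_s$ at this point has Euler characteristic $4(2-k)$. At $z=s=0$ we have $k=1$, and we get $4$. For $s\neq0$ the form is never a fourth power, so we get a number $\leq0$. At the points of $Y\setminus Z$ the Euler characteristic is $1$.

If $(H2)$ held at the origin, the Milnor fibers of $f_0$ and of $f_s$ at the centers of the balls would be homeomorphic. This is impossible.

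For the last assertion we use lemmas \ref{kahler} and \ref{seq}. The two lattices are the kernels of the surjections of $b^2L^3(f_0)$ onto $Q/sQ$ and onto $Q(f_0)$. So it is enough to show that $Q/sQ\to Q(f_0)$ is not injective. This map respects the grading by the degree in $(x,y)$.

The part of degree $4$ of the sheaf $J^3$ of $f_s$ is the cokernel of the map of bundles on $\PP^1$
$$ \mathcal V\longrightarrow\cO(4)^{\oplus5},\qquad\xi\mapsto\xi(f_s).$$
Here $\mathcal V$ is the bundle of vector fields of degree $0$ on $W$. It is an extension of $T_{\PP^1}$ by $\cO^{\oplus4}$, so $\chi(\mathcal V)=7$. Up to a nonzero constant, the determinant of the map is $s\,(uv)'\,(4uv-s^2)$.

For $s\neq0$ the cokernel therefore has length $25-7=18$. So the part of degree $4$ of $Q/sQ$ has dimension $\geq18$.

For $s=0$ the kernel is generated by
$$ 4uv\,\partial_z-u'v\,x\partial_x-uv'\,y\partial_y .$$
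It is isomorphic to $T_{\PP^1}(-\mathrm{div}(uv))=\cO(-6)$. The cokernel has no $H^1$, being a quotient of $\cO(4)^{\oplus5}$. So the part of degree $4$ of $Q(f_0)$ has dimension $25-7-5=13$. \fin

\section{Bibliography}

\begin{itemize}

\item{[A.75]} A'Campo, N. {\it La fonction z\^eta d'une monodromie}, Comment. Math. Helv. 50 (1975), p. 233-248.

\item{[B.08]} Barlet, D. {\it Two finiteness theorem for (a,b)-modules}, arXiv:0801.4320.

\item{[B.12]} Barlet, D. {\it A finiteness theorem for $S$-relative formal Brieskorn modules}, arXiv:1207.4013, version 2.

\item{[B.-S.07]} Barlet, D. and Saito, M. {\it Brieskorn modules and Gauss-Manin systems for non-isolated hypersurface singularities}, J. Lond. Math. Soc. (2) 76 (2007), p. 211-224.

\item{[B.-O.78]} Berthelot, P. and Ogus, A. {\it Notes on crystalline cohomology}, Princeton University Press, 1978.

\item{[D.68]} Deligne, P. {\it Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IHES 35 (1968), p. 107-126.

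\item{[D.70]} Deligne, P. {\it \'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\item{[F.-M.-S.19]} Fiorot, L., Monteiro Fernandes, T. and Sabbah, C. {\it Relative regular Riemann-Hilbert correspondence}, arXiv:1906.09725.

\item{[G.-L.73]} G\'erard, R. and Levelt, A. H. M. {\it Invariants mesurant l'irr\'egularit\'e en un point singulier des syst\`emes d'\'equations diff\'erentielles lin\'eaires}, Ann. Inst. Fourier 23 (1973), p. 157-195.

\item{[H.-S.-T.21]} Hai, P. H., dos Santos, J. P. and T\^am, P. T. {\it Algebraic theory of formal regular-singular connections with parameters}, arXiv:2107.06474.

\item{[H.-L.71]} Herrera, M. and Lieberman, D. {\it Duality and the de Rham cohomology of infinitesimal neighborhoods}, Invent. Math. 13 (1971), p. 97-124.

\item{[K.-S.12]} Kashiwara, M. and Schapira, P. {\it Deformation quantization modules}, Ast\'erisque 345 (2012); arXiv:1003.3304.

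\item{[K.-O.68]} Katz, N. and Oda, T. {\it On the differentiation of de Rham cohomology classes with respect to parameters}, J. Math. Kyoto Univ. 8 (1968), p. 199-213.

\item{[Mo.25]} Mochizuki, T. {\it A generalization of Barannikov-Kontsevich theorem}, arXiv:2508.18690.

\item{[Sa.99]} Sabbah, C. {\it On a twisted de Rham complex}, T\^ohoku Math. J. 51 (1999), p. 125-140.

\item{[Sa.10]} Sabbah, C. {\it On a twisted de Rham complex, II}, arXiv:1012.3818.

\item{[S.-S.14]} Sabbah, C. and Saito, M. {\it Kontsevich's conjecture on an algebraic formula for vanishing cycles of local systems}, Algebraic Geometry 1 (2014), p. 107-130.

\end{itemize}

\end{document}
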